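\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{\kern -4pt}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\overline{\delta}}

\begin{document}

\title{The index of a generic fiber: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gabber, Liu, and Lorenzini expresses the index of a variety over
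a Henselian discretely valued field in terms of the special fiber of a regular
model. Each of their two proofs depends on a moving lemma for cycles. We give a
short proof of the theorem in its full generality, which needs neither of these
lemmas. The main point is that the degree of an invertible sheaf on an integral
projective variety is divisible by the index of every non-empty open subset.
We apply this to the exceptional divisor of the blowing-up of a point.

\vspace*{.3cm}
\noindent
\begin{tiny}KEYWORDS. \end{tiny} Index, regular model, $0$-cycles, blowing-up,
tangent cone.

\vspace*{.3cm}
\noindent
\begin{tiny}MATHEMATICS SUBJECT CLASSIFICATION: 14C17, 14C25, 14G05, 14G20\end{tiny}
\end{abstract}

\maketitle

For a closed point $x$ of a scheme $W$ of finite type over a field $F$, write
$\deg_F(x):=[F(x):F]$. These integers generate an ideal of $\mathbb Z$, and when
$W$ is not empty, its positive generator is the {\it index} $\delta(W/F)$. If $U$
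is a non-empty open subset of $W$, then $\delta(W/F)$ divides $\delta(U/F)$.
The two can differ, for instance when $U$ is the regular locus $W^{\reg}$ of a
singular integral scheme $W$.

Fix a discrete valuation ring $\cO_K$, with field of fractions $K$ and residue
field $k$, and put $S:=\Spec\cO_K$. By a {\it regular model} we mean a regular
integral scheme $\X$ which is flat, separated, surjective, and of finite type
over $S$. Call $X$ its generic fiber, and $\Gamma_1,\dots,\Gamma_n$ the reduced
irreducible components of its special fiber $\X_k$. As divisors,
$\X_k=\sum_i r_i\Gamma_i$. Let $\dbar(X/K)$ be the greatest common divisor of the
degrees of those closed points of $X$ whose closure in $\X$ is finite over $S$
(it is $0$ if there are none). When $\X$ is proper over $S$, all closed points of
$X$ qualify, and $\dbar(X/K)=\delta(X/K)$. Our subject is the following result of
Gabber, Liu, and Lorenzini (\cite{GLL}, Theorem 8.2).

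\medskip
\noindent {\bf Theorem \ref{main}.} {\em Let $\X/S$ be a regular model.
\begin{enumerate}[\rm (a)]
\item The integer $\dbar(X/K)$ is a multiple of
$\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.
\item If $\cO_K$ is Henselian, these two integers are equal.
\end{enumerate}}
\medskip

The field $k$ is arbitrary, and $\cO_K$ need not be excellent. A formula of this
kind was conjectured by Clark (\cite{Cla}, Conj.\ 16). For finite $k$ it goes
back to \cite{BL}, 1.6, and \cite{CS}, 3.1. Creutz and Viray (\cite{CV}, Cor.\ 1.2)
have given a simpler proof of (b) for proper models, when $k$ is perfect and $\X_k$
has strict normal crossings. The only proofs of the general statement that we know
of are the two in \cite{GLL}.

The difficulty lies in (a), because the closure of a point of $X$ may pass through
singular points of the $\Gamma_i$. The first proof in \cite{GLL} moves this closure
away from them, by means of a moving lemma for $1$-cycles over $S$ (sections 2 and 3
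there). The second proof blows up such points repeatedly, and controls the effect of
each blowing-up with the following statement, which is contained in \cite{GLL}, 6.7.

\medskip
\noindent {\bf Proposition \ref{mult}.} {\em Let $\Gamma$ be an integral scheme of
finite type over a field $k$, and let $U\subseteq\Gamma$ be open and non-empty. Let
$x\in\Gamma$ be a closed point, of multiplicity $e(\Gamma,x)$. Then $\delta(U/k)$
divides $e(\Gamma,x)\deg_k(x)$.}
\medskip

In \cite{GLL}, this is deduced from a generic moving lemma (6.3 and 6.5), which in
turn rests on the study of multiplicities and strict systems of parameters that fills
section 4. Our main simplification is a direct proof in a few lines. Up to sign,
$e(\Gamma,x)\deg_k(x)$ is the degree of an invertible sheaf on a projective variety
birational to $\Gamma$, and every such degree can be computed by a $0$-cycle on $U$.
The interpretation of a multiplicity as the self-intersection of an exceptional
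divisor is classical (\cite{Ram}; \cite{Ful}, \S 4.3).

To pass from \ref{mult} to the theorem, we borrow from \cite{GLL}, 8.3, the idea of
blowing up the points of the special fiber which lie on a given curve $C$. We follow
only one component $\Gamma$ of $\X_k$, and show that $\delta(\Gamma^{\reg}/k)$
divides the intersection number $(\Gamma.C)$. This number drops at each blowing-up,
so that an induction applies at once, and there is no need to keep track of the other
components or to bring $C$ into good position.

Besides basic facts on blowing-ups and Henselian rings, we use only the existence of
the degree of a cycle with respect to an invertible sheaf, recalled in \ref{degree}.
No result of \cite{GLL} is assumed. The moving lemmas of that article carry more
information than the theorem requires, and we do not reprove them.

\section{Degrees and multiplicities}

In this section, $k$ is any field.

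\begin{emp}\label{degree}
Let $V$ be a projective scheme over $k$, and let $\cL$ be an invertible sheaf on $V$.
An $r$-cycle $Z$ on $V$ has a {\it degree}
$\deg_{\cL}Z:=\deg_k(c_1(\cL)^r\cap Z)\in\mathbb Z$ (\cite{Ful}, \S 2.5). It is
additive in $Z$, and is determined by two rules:
\begin{enumerate}[\rm (1)]
\item If $x$ is a closed point, then $\deg_{\cL}[x]=\deg_k(x)$.
\item If $W\subseteq V$ is an integral closed subscheme of positive dimension, and $s$
is any non-zero rational section of $\cL|_W$, then
$\deg_{\cL}[W]=\deg_{\cL}[\dv(s)]$.
\end{enumerate}
For the sheaf $\cO(1)$ on a projective space, this is the usual degree.
\end{emp}

\begin{lemma}\label{open}
Let $V$ and $\cL$ be as in {\rm\ref{degree}}, and let $U\subseteq V$ be open. If an
integral closed subscheme $W$ of $V$ meets $U$, then $\delta(U/k)$ divides
$\deg_{\cL}[W]$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. If $\dim W=0$, then $W$ is a closed point of $U$, and
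\ref{degree} (1) applies. Assume that $\dim W>0$. The proper closed subset
$W\setminus U$ contains only finitely many points of codimension $1$ in $W$. They lie
in a common affine open subset of $W$, since $W$ is projective. An invertible module
over a semi-local ring is free, so some non-zero rational section $s$ of $\cL|_W$ is a
generator at all of these points. Every component of $[\dv(s)]$ then meets $U$, and we
conclude by \ref{degree} (2) and the induction hypothesis.
\end{proof}

\begin{emp}\label{cone}
Let $\Gamma$ be an integral scheme of finite type over $k$, of positive dimension. Let
$x\in\Gamma$ be a closed point, and let $\m$ be the maximal ideal of $\cO_{\Gamma,x}$.
The projectivized tangent cone
$$T_x:=\Proj\bigl(\textstyle\bigoplus_{j\ge0}\m^j/\m^{j+1}\bigr)$$
is a closed subscheme of a projective space over $k(x)$. Its degree over $k(x)$ is the
{\it multiplicity} $e(\Gamma,x)$. This is $1$ when $x$ is a regular point, and we also
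set $e(\Gamma,x):=1$ when $\dim\Gamma=0$.

Suppose that $\cO_{\Gamma,x}=A/(g)$, where $(A,\n)$ is a regular local ring and
$g\in\n^e\setminus\n^{e+1}$. The graded ring of $A$ is a polynomial ring, and $T_x$ is
the hypersurface defined by the initial form of $g$. Thus $e(\Gamma,x)=e$.
\end{emp}

\begin{proposition}\label{mult}
Let $\Gamma$ be an integral scheme of finite type over $k$, and let $U\subseteq\Gamma$
be open and non-empty. Then $\delta(U/k)$ divides $e(\Gamma,x)\deg_k(x)$ for every
closed point $x\in\Gamma$. In particular, $\delta(U/k)$ divides
$\delta(\Gamma^{\reg}/k)$.
\end{proposition}

\begin{proof}
If $\dim\Gamma=0$, then $U=\{x\}$ and the statement is clear. Otherwise, choose an
affine open neighborhood $\Gamma_0$ of $x$, embed it as an open subscheme of an integral
projective $k$-scheme, and let $V$ be the blowing-up of the latter at the reduced point
$x$. Then $V$ is integral and projective. The exceptional divisor is $T_x$, and
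$\cL:=\cO_V(-T_x)$ restricts to $\cO(1)$ on it. The rational section $1$ of $\cL$ has
divisor $-T_x$, so \ref{degree} (2) gives
$$\deg_{\cL}[V]=-\deg_{\cL}[T_x]=-e(\Gamma,x)\deg_k(x).$$
(The factor $\deg_k(x)$ converts a degree over $k(x)$ into a degree over $k$.)
The non-empty scheme $U':=(U\cap\Gamma_0)\setminus\{x\}$ is open both in $U$ and in $V$.
Hence $\delta(U/k)$ divides $\delta(U'/k)$, which divides $\deg_{\cL}[V]$ by
Lemma \ref{open}. For the last assertion, let $x$ run through the closed points of
$\Gamma^{\reg}$.
\end{proof}

\begin{remark}
Here is why no further local algebra is needed. To compute $e(\Gamma,x)$ by cutting
$\Spec\cO_{\Gamma,x}$ down to curves, as in \cite{GLL}, 4.5 and 4.9, one must cut by
elements in general position with respect to both the tangent cone and
$\Gamma\setminus U$. Over a finite field, no single system of parameters need give the
multiplicity. On the projective variety $V$, every rational section gives the same
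number, so that the only condition left is to avoid finitely many points.
\end{remark}

\section{Horizontal curves on a regular model}

\begin{emp}\label{curves}
Let $\X/S$ be a regular model, with the notation of the introduction, and let $\pi$ be
a uniformizer of $\cO_K$. We write $\ell$ for the length of an $\cO_K$-module.
A {\it horizontal curve} is an integral closed subscheme $C=\Spec B$ of $\X$ which is
finite and flat over $S$. Its generic point $P$ is a closed point of $X$, and $B$ is a
semi-local domain, free of rank $\deg_K(P)$ over $\cO_K$. The points $P$ so obtained are
exactly those which enter the definition of $\dbar(X/K)$.

Let $D$ be an effective divisor on $\X$ with support in $\X_k$. Since $\X$ is regular,
$D$ is Cartier, and since $B$ is semi-local, the scheme $D\cap C$ is defined by one
non-zero element $b\in B$. Put
$$(D.C):=\ell(B/bB).$$
This number is additive in $D$, and is zero only when $D\cap C=\emptyset$. Taking
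$b=\pi$ gives
\begin{equation}\label{eq.degree}
\deg_K(P)=\sum_i r_i\,(\Gamma_i.C).
\end{equation}
If $B\subseteq B'\subseteq\Frac(B)$ is a ring finite over $B$, then
\begin{equation}\label{eq.length}
\ell(B'/bB')=\ell(B/bB).
\end{equation}
Indeed, the modules $B'/B$ and $bB'/bB$ are isomorphic and of finite length, and adding
that length to either side of \eqref{eq.length} gives $\ell(B'/bB)$.
\end{emp}

\begin{theorem}\label{main}
Let $\X/S$ be a regular model.
\begin{enumerate}[\rm (a)]
\item The integer $\dbar(X/K)$ is a multiple of
$\gcd_i\{r_i\delta(\Gamma_i^{\reg}/k)\}$.
\item If $\cO_K$ is Henselian, these two integers are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{key} below, $\delta(\Gamma_i^{\reg}/k)$ divides $(\Gamma_i.C)$
for every $i$ and every horizontal curve $C$. Now use \eqref{eq.degree}.

(b) Fix $i$, and consider the non-empty open subset
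$U_i:=\Gamma_i^{\reg}\setminus\bigcup_{j\ne i}\Gamma_j$ of $\Gamma_i$. By Lemma
\ref{lift} below, $\dbar(X/K)$ divides $r_i\delta(U_i/k)$. By Proposition \ref{mult},
the latter divides $r_i\delta(\Gamma_i^{\reg}/k)$. Together with (a), this proves (b).
\end{proof}

\begin{proposition}\label{key}
Let $\X/S$ be a regular model, $\Gamma$ a reduced irreducible component of $\X_k$, and
$U$ a non-empty open subset of $\Gamma$. Then $\delta(U/k)$ divides $(\Gamma.C)$ for
every horizontal curve $C$ on $\X$.
\end{proposition}

\begin{proof}
We use induction on $(\Gamma.C)$, for all $(\X,\Gamma,U,C)$ at once. There is nothing to
prove when $(\Gamma.C)=0$. Otherwise, pick $x\in\Gamma\cap C$. It is a closed point of
$\X$. If $\dim\Gamma=0$, then $U=\Gamma=\Gamma\cap C=\Spec k(x)$, and
$(\Gamma.C)=\delta(U/k)$. So assume that $d:=\dim\Gamma\ge1$, and put $e:=e(\Gamma,x)$.

Let $\sigma:\X'\to\X$ be the blowing-up of the reduced point $x$. Then $\X'$ is again a
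regular model, and the exceptional divisor $E$ is isomorphic to $\mathbb P^d_{k(x)}$
(\cite{Liu}, 8.1.19). Denote by $\Gamma'$ and $C'$ the strict transforms of $\Gamma$ and
$C$. We have the usual formula
$$\sigma^*\Gamma=\Gamma'+eE.$$
Only the coefficient of $E$ has to be checked. Let $g$ be an equation of $\Gamma$ in
$\cO_{\X,x}$, and let $t_0,\dots,t_d$ be a regular system of parameters of this ring.
By \ref{cone}, the initial form of $g$ has degree $e$. On the chart where $t_0$ defines
$E$, the function $g/t_0^e$ is therefore regular. Its restriction to $E$ is the
dehomogenized initial form of $g$, which is not zero.

The morphism $C'\to C$ is the blowing-up of a closed point on a noetherian integral
scheme of dimension $1$, so it is finite and birational. In particular, $C'$ is a
horizontal curve on $\X'$, and $E\cap C'$ is a non-empty finite scheme over $k(x)$. Thus
$(E.C')=m\deg_k(x)$ for some integer $m\ge1$. By \eqref{eq.length},
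\begin{equation}\label{eq.noether}
(\Gamma.C)=(\sigma^*\Gamma.C')=(\Gamma'.C')+m\,e\deg_k(x).
\end{equation}
Proposition \ref{mult} shows that $\delta(U/k)$ divides $e\deg_k(x)$. Moreover,
$(\Gamma'.C')<(\Gamma.C)$, and $U':=U\setminus\{x\}$ is a non-empty open subset of the
component $\Gamma'$ of $\X'_k$. By the induction hypothesis, $(\Gamma'.C')$ is divisible
by $\delta(U'/k)$, and hence by $\delta(U/k)$. The proposition follows from
\eqref{eq.noether}.
\end{proof}

The last lemma is well known; see \cite{BLR}, 9.1/9, \cite{CS}, 2.3, and \cite{GLL},
8.4 (3). We include the standard argument, in the form given in \cite{KN}, section 2,
where it is credited to Wittenberg.

\begin{lemma}\label{lift}
Let $\X/S$ be a regular model, with $\cO_K$ Henselian. Let $x$ be a closed point of
$\Gamma_i^{\reg}$ lying on no other component of $\X_k$. Then $x$ lies on a horizontal
curve of degree $r_i\deg_k(x)$ over $S$.
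\end{lemma}

\begin{proof}
Let $g$ be an equation of $\Gamma_i$ in $A:=\cO_{\X,x}$, so that $\pi A=g^{r_i}A$. Since
$A/(g)$ is regular, $g$ is part of a regular system of parameters $g,t_1,\dots,t_d$ of
$A$. The quotient $B:=A/(t_1,\dots,t_d)$ is a discrete valuation ring with uniformizer
$g$ and residue field $k(x)$. Hence $\pi\ne0$ in $B$, and
$\dim_k B/\pi B=r_i\deg_k(x)$.

So $B$ is the local ring of an $S$-scheme of finite type at an isolated point of its
special fiber. Over a Henselian base, such a local ring is finite (\cite{EGA},
IV.18.5.11). Being torsion free, $B$ is then free of rank $r_i\deg_k(x)$ over $\cO_K$.
The monomorphism $\Spec B\to\X$ is finite, because $\X$ is separated over $S$. It is
therefore a closed immersion, and its image is the required curve.
\end{proof}

\begin{remark}
When $\dim\X=2$, Formula \eqref{eq.noether} is the inductive step in Max Noether's
expression of an intersection number as a sum over infinitely near points. In any
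dimension, the proof of \ref{key} shows that each term of that sum is the degree of a
$0$-cycle on $U$.
\end{remark}

\end{document}
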